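\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\def\H{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Factorization on domains of finite type]{Finite factorization and Nehari's theorem in Hardy spaces of domains of finite type in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be any smoothly bounded pseudoconvex domain of finite type in $\C^2$. We prove that every function in the Hardy space $\H^r(\Omega)$ is the sum of a bounded number of products of a function in $\H^p(\Omega)$ and a function in $\H^q(\Omega)$, whenever $0<p,q<\infty$ and $1/r=1/p+1/q$. Earlier factorization theorems on domains of finite type allow infinite sums and rely on a holomorphic support function, which need not exist. We also obtain the weak factorization of $\H^{\log}(\Omega)$ by $\H^1$ and $BMOA$, and we show that a small Hankel operator is bounded on $\H^2(\Omega)$ if and only if it has a bounded symbol.
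\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\C^2$ be a bounded pseudoconvex domain with smooth boundary $X$, of finite type at most $m$. We write $\delta(z)$ for the distance from $z$ to $X$ and $\sigma$ for the surface measure. For $0<p<\infty$, the Hardy space $\H^p=\H^p(\Omega)$ consists of the holomorphic functions $f$ for which
\begin{equation}\label{max}
f^*(\zeta):=\sup\{|f(z)|:\ |z-\zeta|<2\delta(z)\}
\end{equation}
belongs to $L^p(X)$. We put $\|f\|_{\H^p}=\|f^*\|_p$. On $\H^p$ this is equivalent to the $L^p$ norm of the boundary values \cite{St}. Replacing $t^p$ by the Orlicz function
$$\theta(t):=\frac{t}{\log(e+t)},$$
we get the space $\H^{\log}$, with its Luxemburg quasi-norm. Finally, $BMOA$ is the space of functions in $\H^2$ whose boundary values have bounded mean oscillation on the non-isotropic balls of $X$. Its norm is $\|b\|_{BMO^+}=\|b\|_1+\|b\|_{BMO}$.

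Coifman, Rochberg and Weiss \cite{CRW} proved that, in the unit ball, a function of $\H^1$ is an infinite sum of products of functions of $\H^2$, with summable norms. This weak factorization has many real variable analogues. For wedge products of closed forms it is due to Lou and McIntosh \cite{LM}. Bonami, Feuto, Grellier and Ky \cite{BFGK} treated the endpoint, where the factors are in $\H^1$ and $BMO$ and the product is in $\H^{\log}$. In these proofs one decomposes the function into atoms, and then constructs a factor that fits the ball carrying each atom.

For holomorphic functions the second step is the obstacle, since one divides by the factor, which must therefore be holomorphic and without zeros. The factor used so far is a power or a logarithm of a support function. This gave weak factorization on strictly pseudoconvex domains \cite{KL2} and on convex domains of finite type \cite{GP}. Bonami and Grellier \cite{BG} extended it to Hardy--Orlicz spaces on the so-called $H$-domains, again by means of a support function. But the example of Kohn and Nirenberg \cite{KN} shows that a domain of finite type in $\C^2$ may have no support function. On these domains one knows the size of the Bergman and Szeg\H o kernels \cite{Ca,McN,NRSW}, the duality of $\H^1$ and $BMOA$ \cite{KL1} and the atomic decomposition \cite{KL2}. To our knowledge, weak factorization has remained open. It is not a formal consequence of duality and atomic decomposition: Limani, Perfekt and Rydhe \cite{LPR} have just announced that it fails in the bidisc.

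We prove that factorization holds on all these domains, for all exponents, and that finite sums suffice.

\begin{thm}\label{main1}
Let $0<p,q<\infty$ and $1/r=1/p+1/q$. There exist an integer $N$ and a constant $C$, depending only on $\Omega$, $p$ and $q$, such that every $f\in\H^r(\Omega)$ has the form
$$f=\sum_{k=1}^N g_kh_k,\qquad \sum_{k=1}^N\|g_k\|_{\H^p}\|h_k\|_{\H^q}\le C\|f\|_{\H^r}.$$
\end{thm}

\begin{remark}
By H\"older's inequality, $\H^r$ is then exactly the set of sums of $N$ such products. One product is not enough, even in the ball \cite{Go}. We make no attempt to find the best $N$.
\end{remark}

At the endpoint we obtain the counterpart of the theorems of \cite{BFGK} and \cite{BG}.

\begin{thm}\label{main2}
Products of a function in $\H^1(\Omega)$ and a function in $BMOA(\Omega)$ belong to $\H^{\log}(\Omega)$. Conversely, every $f\in\H^{\log}(\Omega)$ is the sum of a locally uniformly convergent series
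$$f=\sum_{k}b_kh_k,\qquad \sum_k\|b_k\|_{BMO^+}\|h_k\|_{\H^1}\le C\|f\|_{\H^{\log}}.$$
\end{thm}

Let $P_S$ be the Szeg\H o projection. For $b\in\H^2$, the small Hankel operator is defined on bounded holomorphic functions by $\mathfrak h_b(g)=P_S(b\bar g)$.

\begin{thm}\label{main3}
For $b\in\H^2(\Omega)$ the following are equivalent.
\begin{enumerate}
\item $\mathfrak h_b$ is bounded for the norm of $\H^2$.
\item $b=P_S\psi$ for some $\psi\in L^\infty(X)$.
\item $b\in BMOA(\Omega)$.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{main1} does not factor atoms one by one. It is enough to treat very large $p$, since the result can be iterated. In that case we build a single holomorphic map $G:\Omega\to\C^J$, with $J$ depending only on $\Omega$, whose norm dominates a small power of the area function of $f$. Because the power is small, $G$ can be made to vary slowly. The equation $G\cdot H=f$ is then solved by a Neumann series. The main work is to keep a lower bound for $|G|$ at all scales, with finitely many coordinates, while $\nabla G/|G|$ satisfies a Carleson condition with small constant.

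Several tools are borrowed. Our peak functions are the building blocks of Forn\ae ss and McNeal \cite{FM}. Increasing the norm of a holomorphic map by adding peak functions in orthogonal directions is an idea of L\o w \cite{Lo} and Forstneri\v c \cite{Fo}. The calculus of tent spaces comes from \cite{CMS,FJ,CV}, and the integration by parts in Lemma \ref{repro} from Bell \cite{Be}.

Section 2 contains the prerequisites and a reproducing formula, and Section 3 the peak functions. Division is studied in Section 4. Theorem \ref{main1} is proved in Section 5, and the two other theorems in Section 6.

We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ when also $b\lesssim a$. Unless stated otherwise, $C$ depends only on $\Omega$ and on the exponents involved. The characteristic function of $E$ is $\chi_E$. On $\C^J$, the dot is the bilinear product and $\langle\cdot,\cdot\rangle$ is the Hermitian one.

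\section{Prerequisites and a reproducing formula}

\subsection{Prerequisites on domains of finite type}
After a dilation, the maximum of $\delta$ is $1$. Let $z_0$ be a point where it is attained. For $z\in\overline\Omega$ let $\pi z$ be a nearest point of $X$, chosen in a Borel way. If $\nu(\zeta)$ is the outer unit normal, put $\zeta_t=\zeta-t\nu(\zeta)$. For $t$ small, $\pi\zeta_t=\zeta$ and $\delta(\zeta_t)=t$.

Let $d$ be the non-isotropic pseudo-distance on $X$, normalized so that the ball $B(\zeta,t)$ has size $t$ in the complex normal direction. We may assume that $d$ is symmetric, continuous and smaller than $1$. Put $V(\zeta,t)=\sigma(B(\zeta,t))$ and
$$D(z,y):=\delta(z)+\delta(y)+d(\pi z,\pi y),\qquad z,y\in\overline\Omega.$$
The function $D$ satisfies the triangle inequality up to a constant. We use the following known facts.

\smallskip
\noindent\textbf{(F1)} \cite{NSW,Ca}. We have $|\zeta-\xi|^m\lesssim d(\zeta,\xi)\lesssim|\zeta-\xi|$ and
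\begin{equation}\label{doubling}
(s/t)^2\lesssim V(\zeta,s)/V(\zeta,t)\lesssim s/t,\qquad 0<s\le t\le1.
\end{equation}

\noindent\textbf{(F2)} \cite{Ca,McN}. For $t$ small, $\zeta_t$ is the center of a polydisc, in suitable holomorphic coordinates, which has volume $\sim tV(\zeta,t)$ and is contained in $\{\xi_{\tau}: t/2<\tau<2t,\ d(\zeta,\xi)<Ct\}$. The mean value inequality and the Schwarz lemma in this polydisc give, for $h$ holomorphic and $s>0$,
\begin{align}
|h(\zeta_t)|^s&\lesssim\frac1{V(\zeta,t)}\int_{B(\zeta,Ct)}\ \sup_{t/2<\tau<2t}|h(\xi_\tau)|^s\,d\sigma(\xi),\label{mean}\\
|h(\zeta_t)-h(\xi_t)|&\lesssim\Big(\frac{d(\zeta,\xi)}t\Big)^{1/m}\sup_{D(y,\zeta)\le Ct}|h(y)|\qquad\text{if }d(\zeta,\xi)\le t.\label{schwarz}
\end{align}

\noindent\textbf{(F3)} \cite{Ca,McN,NRSW}. With $D=D(z,y)$, the Bergman kernel satisfies, for all multi-indices $a$ and $b$,
$$|\partial_z^a\partial_{\bar y}^bK(z,y)|\le\frac{C_{a,b}}{D^{1+|a|+|b|}\,V(\pi y,D)},\qquad K(y,y)\sim\frac1{\delta(y)V(\pi y,\delta(y))}.$$

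\noindent\textbf{(F4)} \cite{Ko}. There is an integer $k$ such that each $\bar\partial$-closed $(0,1)$-form $u$, smooth on $\overline\Omega$, equals $\bar\partial v$ for some $v$ with $\|v\|_{C^1(\overline\Omega)}\lesssim\|u\|_{C^k(\overline\Omega)}$.

\smallskip
\noindent\textbf{(F5)} \cite{BB}. The space $A^\infty$ of holomorphic functions smooth on $\overline\Omega$ is dense in the holomorphic Sobolev spaces of negative order. Hence for each $s$ there is $s'$ such that every holomorphic $F=O(\delta^{-s})$ is a limit of functions of $A^\infty$ for the norm $\sup\delta^{s'}|F|$.

\subsection{Tent spaces}
We fix a system of dyadic cubes on $X$, see \cite{HK}. Thus we have $\kappa\in(0,1)$ and nested partitions $\cD_n$, $n\ge0$, with $\cD_0=\{X\}$. A cube $Q\in\cD_n$ has a size $t_Q=\kappa^n$ and a center $\zeta_Q$, and $B(\zeta_Q,ct_Q)\subset Q\subset B(\zeta_Q,Ct_Q)$. The cells
$$\widehat Q:=\{z\in\Omega:\ \pi z\in Q,\ \kappa t_Q<\delta(z)\le t_Q\}$$
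form a partition of $\Omega$. If $dv$ is Lebesgue measure, they have bounded mass for
$$d\mu(y):=\frac{dv(y)}{\delta(y)V(\pi y,\delta(y))}.$$
Put $\omega_Q(z):=t_Q/(t_Q+D(z,\zeta_Q))$. By \eqref{doubling}, a ball of radius $\rho\ge\kappa^n$ meets at most $C(\rho/\kappa^n)^2$ cubes of $\cD_n$. Summing over dyadic annuli, we get for $z\in\overline\Omega$ and $\rho>0$
\begin{equation}\label{sums}
\sum_{Q\in\cD_n}\omega_Q(z)^3\lesssim1,\qquad
\sum_{\substack{Q\in\cD_n\\ D(z,\zeta_Q)\ge\rho}}\omega_Q(z)^3\lesssim\frac{\kappa^n}\rho,\qquad
\int_X\omega_Q^3\,d\sigma\lesssim\sigma(Q).
\end{equation}

For a scalar or vector valued function $u$ on $\Omega$, let $u_Q=\sup_{\widehat Q}|u|$ and $u^{(n)}=\sum_{Q\in\cD_n}u_Q\chi_Q$. The area function, the maximal function and the Carleson norm of $u$ are
$$\cA u=\Big(\sum_n(u^{(n)})^2\Big)^{1/2},\qquad \cN u=\sup_nu^{(n)},\qquad
\|u\|_{\cC}^2=\sup_R\frac1{\sigma(R)}\sum_{Q\subset R}u_Q^2\,\sigma(Q).$$
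Here $Q\subset R$ means that $Q$ is $R$ or a descendant of $R$. Let $\cM$ be the maximal operator of $(X,d,\sigma)$ and $\cM_sg=(\cM|g|^s)^{1/s}$. For $s<\min(q,2)$ we have the Fefferman--Stein inequality \cite{GLY}
\begin{equation}\label{FS}
\Big\|\Big(\sum_n(\cM_sg_n)^2\Big)^{1/2}\Big\|_q\lesssim\Big\|\Big(\sum_n|g_n|^2\Big)^{1/2}\Big\|_q.
\end{equation}

\begin{lem}\label{tent}
The following hold uniformly for $q$ in a compact subset of $(0,\infty)$.
\begin{enumerate}
\item[(a)] If $E_Q\subset Q$ and $\sigma(E_Q)\ge\sigma(Q)/2$, then $\|\cA u\|_q\lesssim\|(\sum_Qu_Q^2\chi_{E_Q})^{1/2}\|_q$.
\item[(b)] $\|\cA(uv)\|_q\lesssim\|u\|_{\cC}\|\cN v\|_q$.
\item[(c)] For $M$ large enough, $\|\cA(Tu)\|_q\lesssim\|\cA u\|_q$, where
$$Tu(z):=\int_\Omega\Big(\frac{\delta(z)}{D(z,y)}\Big)^{1/2}\Big(\frac{\delta(y)}{D(z,y)}\Big)^{M-1}|u(y)|\,d\mu(y).$$
\end{enumerate}
\end{lem}

\begin{proof}
Fix $s<2$ smaller than all the exponents $q$ considered. Since $\chi_Q\lesssim\cM_s\chi_{E_Q}$, (a) follows from \eqref{FS}.

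For (b), let $E_Q$ be the part of $Q$ where $\sum_{Q'\subset Q}u_{Q'}^2\chi_{Q'}\le2\|u\|_\cC^2$. It has at least half the measure of $Q$. Looking at the largest $Q$ with $\zeta\in E_Q$, we see that $\sum_Qu_Q^2\chi_{E_Q}(\zeta)\le2\|u\|_\cC^2$. Now apply (a).

For (c), let $R\in\cD_n$, $z\in\widehat R$, $\zeta\in R$ and $Q\in\cD_j$. For $y\in\widehat Q$ we have $\delta(y)/D(z,y)\sim\omega_Q(z)$ and $\delta(z)/D(z,y)\lesssim\min(1,\kappa^{n-j})$. By \eqref{doubling}, $u_Q\lesssim\omega_Q(z)^{-2/s}\cM_su^{(j)}(\zeta)$. If $M\ge4+2/s$, then \eqref{sums} with $\rho=\delta(z)$ gives
$$(Tu)^{(n)}\lesssim\sum_j\kappa^{|n-j|/2}\cM_su^{(j)}.$$
We conclude by Young's inequality and \eqref{FS}.
\end{proof}

For $f$ holomorphic we put $\cL f:=\delta\cdot(f,\partial_1f,\partial_2f)$. The next proposition is a form of the classical area theorem. We include the argument because the uniformity in $q$ matters.

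\begin{prop}\label{area}
For $f$ holomorphic we have $\|\cN f\|_q\lesssim\|f\|_{\H^q}\sim\|\cA(\cL f)\|_q$, uniformly for $q$ in a compact subset of $(0,\infty)$. Moreover $\int\theta(\cA(\cL f))\,d\sigma\lesssim\int\theta(f^*)\,d\sigma$.
\end{prop}

\begin{proof}
Let $Sf$ be the Lusin area integral on the regions of \eqref{max}. Since $f$ is harmonic, Dahlberg's theorem \cite{Da} gives
$$\int_X\Phi(f^*)\,d\sigma\sim\int_X\Phi(Sf+|f(z_0)|)\,d\sigma$$
for each continuous, increasing, unbounded $\Phi$ with $\Phi(0)=0$ and $\Phi(2t)\lesssim\Phi(t)$. Apply this to $f/\lambda$ with $\Phi(t)=\min(t^{q_0},t^{q_1})$ and integrate against $\lambda^{q-1}d\lambda$. We get the same equivalence for $\Phi(t)=t^q$, with constants independent of $q\in(q_0,q_1)$.

Let $S_nf$ be the part of $Sf$ coming from the points where $\delta\sim\kappa^n$, so that $\sum(S_nf)^2\lesssim(Sf)^2$. By the ordinary mean value inequality, $\tau|\nabla f(\xi_\tau)|\lesssim S_nf(\xi)$ for $\tau\sim\kappa^n$. So \eqref{mean}, applied to $f$ and to its derivatives, yields
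$$\cN f\lesssim\cM_sf^*,\qquad \cA(\cL f)\lesssim\cM_sf^*+\Big(\sum_n(\cM_sS_nf)^2\Big)^{1/2}.$$
Here the finitely many cells far from $X$ are controlled by $\|f^*\|_s\lesssim\cM_sf^*$. In the other direction, a point with $|z-\zeta|<2\delta(z)$ lies in a cell $\widehat Q$ with $d(\zeta,\zeta_Q)\lesssim t_Q$. Hence
$$Sf+|f(z_0)|\lesssim\Big(\sum_n\big(\cM_s(\cL f)^{(n)}\big)^2\Big)^{1/2}.$$
It remains to take $s$ small and use \eqref{FS}. Its modular version for $\theta$ follows by Marcinkiewicz interpolation.
\end{proof}

\subsection{The reproducing formula}

\begin{lem}\label{repro}
Let $s>0$. For every large enough integer $M$ there is a kernel $\cK(z,y)$, with values in $\C^3$ and holomorphic in $z$, such that
\begin{equation}\label{kernel}
|\cK(z,y)|+D(z,y)|\nabla_z\cK(z,y)|\lesssim\Big(\frac{\delta(y)}{D(z,y)}\Big)^M,
\end{equation}
and such that every holomorphic $F=O(\delta^{-s})$ satisfies
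\begin{equation}\label{formula}
F(z)=\int_\Omega\cK(z,y)\cdot\cL F(y)\,d\mu(y).
\end{equation}
\end{lem}

\begin{proof}
Let $\varrho\sim\delta$ be smooth on $\overline\Omega$, and let $Z$ be a smooth $(1,0)$ vector field with $Z\varrho=1$ near $X$. Then $1=Z\varrho+e\varrho$ with $e$ smooth. For $a$ smooth on $\overline\Omega$ and $k\ge0$,
$$\int_\Omega\varrho^ka\,dv=\int_\Omega\varrho^{k+1}\Big(ea-\frac{Za+a\,\mathrm{div}\,Z}{k+1}\Big)dv,$$
and the same holds with $\bar Z$ and $\bar e$. For $F\in A^\infty$, start from $F(z)=\int K(z,y)F(y)\,dv(y)$. Use the identity once with $Z$, which annihilates $K(z,\cdot)$. Then use it $M$ times with $\bar Z$, which annihilates $F$ and its derivatives. We obtain smooth functions $c_a$, with values in $\C^3$, such that
$$F(z)=\int_\Omega\varrho(y)^{M+1}\sum_{|a|\le M}\partial_{\bar y}^aK(z,y)\,c_a(y)\cdot(F,\partial_1F,\partial_2F)(y)\,dv(y).$$
This is \eqref{formula} with $\cK=\varrho^{M+1}V(\pi y,\delta(y))\sum c_a\partial_{\bar y}^aK$, and (F3) gives \eqref{kernel}. If $M\ge s'$, the formula extends to $F=O(\delta^{-s})$ by (F5) and the Cauchy estimates.
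\end{proof}

\section{Peak functions}

We put $\gamma=1/(2m)$. The following construction follows \cite{FM}.

\begin{lem}\label{peak}
For $\zeta\in X$ and $t>0$ there is a holomorphic function $\varphi=\varphi_{\zeta,t}\in C^1(\overline\Omega)$ with $\varphi(\zeta)=1$ such that, if $\omega(z)=t/(t+D(z,\zeta))$,
\begin{align}
|\varphi(z)|+t|\nabla\varphi(z)|&\lesssim\omega(z)^6,\label{P1}\\
|\varphi(z)-\varphi(y)|&\lesssim\min\big(1,D(z,y)/t\big)^\gamma\big(\omega(z)^6+\omega(y)^6\big).\label{P2}
\end{align}
\end{lem}

\begin{proof}
For $t$ bounded below we take $\varphi=1$. So let $t$ be small. There is $\rho_0>0$ such that, for $z\in\overline\Omega$ with $|z-\zeta|<\rho_0$, the point $z'=z-t\nu(\zeta)$ is in $\Omega$ and $\delta(z')\sim\delta(z)+t$. Then $D(z,z')\lesssim\delta(z')$, so that $D(z',\zeta_t)\gtrsim t+D(z,\zeta)$. By (F3), the function
$$k(z):=K(z',\zeta_t)/K(\zeta_t,\zeta_t)$$
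satisfies $k(\zeta)=1$ and $|\partial^ak(z)|\le C_a(t+D(z,\zeta))^{-|a|}\omega(z)$.

Let $\chi$ be a smooth cutoff, supported in $|z-\zeta|<\rho_0$ and equal to $1$ for $|z-\zeta|\le\rho_0/2$. On the support of $\bar\partial\chi$ we have $D(z,\zeta)\gtrsim1$. So all derivatives of $\bar\partial(\chi k^6)$ are $O(t^6)$. By (F4) this form equals $\bar\partial v$ with $\|v\|_{C^1}\lesssim t^6$. As $\omega\gtrsim t$, the function $\varphi=(\chi k^6-v)/(1-v(\zeta))$ satisfies \eqref{P1}.

For \eqref{P2} we may assume that $D=D(z,y)\le t$. Let $\tau=\sqrt{Dt}$. Moving $z$ and $y$ along the normals to $(\pi z)_\tau$ and $(\pi y)_\tau$ changes $\varphi$ by $O(\omega(z)^6\tau/t)$. By \eqref{schwarz}, the values at these two points differ by $O(\omega(z)^6(D/\tau)^{1/m})$.
\end{proof}

For a cube $Q$ we put $\varphi_Q=\varphi_{\zeta_Q,C_1t_Q}$. By \eqref{P2} we can fix $C_1$ so that $|\varphi_Q|\ge1/2$ on $Q$. Then \eqref{P1} and \eqref{P2} hold for $\varphi_Q$, with $t_Q$ and $\omega_Q$ in place of $t$ and $\omega$.

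Summing over the scales gives a substitute for the logarithm of a support function.

\begin{prop}\label{support}
For $\zeta\in X$ and $0<t\le1$ there is a holomorphic function $\Lambda_{\zeta,t}\in C^1(\overline\Omega)$ such that
$$\Big|\Lambda_{\zeta,t}(z)-\log\frac1{t+D(z,\zeta)}\Big|\le C,\qquad z\in\overline\Omega.$$
\end{prop}

\begin{proof}
Take $\Lambda_{\zeta,t}=\log2\sum\varphi_{\zeta,2^{-j}}$, where the sum is over the $j\ge0$ with $2^{-j}\ge t$. Let $D=D(z,\zeta)$. The terms with $2^jD\le1$ are $1+O((2^jD)^\gamma)$, and the others are $O((2^jD)^{-6})$.
\end{proof}

\begin{remark}
Letting $t\to0$ in $e^{-\Lambda_{\zeta,t}}$, we get a holomorphic function on $\Omega$ with bounded argument and with modulus $\sim D(z,\zeta)$. This does not contradict \cite{KN}, because the function need not extend holomorphically across $\zeta$.
\end{remark}

\section{Division}

\begin{defn}
A holomorphic map $G:\Omega\to\C^J\setminus\{0\}$ is called $\eps$-flat if
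\begin{equation}\label{flat}
\frac{|G(z)-G(y)|}{|G(z)|}\le\frac{\eps\,D(z,y)}{\sqrt{\delta(z)\delta(y)}}\quad\text{for all }z,y\in\Omega,\qquad
\Big\|\frac{\delta|\nabla G|}{|G|}\Big\|_\cC\le\eps.
\end{equation}
\end{defn}

\begin{prop}\label{division}
Let $J\ge1$ and let $I\subset(0,\infty)$ be compact. There is $\eps>0$ with the following property. Let $q\in I$, let $G$ be $\eps$-flat with values in $\C^J$, and let $F$ be holomorphic with
$$\|F\|_G:=\big\|\cA\big(\cL F/|G|\big)\big\|_q<\infty.$$
Then $F=G\cdot H$ for some holomorphic $H:\Omega\to\C^J$ with $\|H\|_{\H^q}\lesssim\|F\|_G$.
\end{prop}

\begin{proof}
Taking $z=z_0$ in \eqref{flat} shows that $G=O(\delta^{-1/2})$. Since $\sigma(Q)\gtrsim t_Q^2$, we also have
\begin{equation}\label{growth}
|\cL F|\lesssim\delta^{-2/q}|G|\,\|F\|_G.
\end{equation}
So we can fix $M$, depending only on $I$ and $\Omega$, such that Lemma \ref{tent}(c) holds and Lemma \ref{repro} applies to every $F$ with $\|F\|_G<\infty$. Put $G^\dagger=\overline G/|G|^2$ and
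$$UF(z):=\int_\Omega G^\dagger(y)\,\big(\cK(z,y)\cdot\cL F(y)\big)\,d\mu(y).$$
For $M$ large the integral converges locally uniformly, by \eqref{growth}. By \eqref{kernel}, $|\cL UF|\lesssim T(\cL F/|G|)$. Hence Lemma \ref{tent}(c) and Proposition \ref{area} give
\begin{equation}\label{U}
\|\cN(UF)\|_q\lesssim\|UF\|_{\H^q}\lesssim\|F\|_G.
\end{equation}

Consider the error $EF:=F-G\cdot UF$. By \eqref{formula},
$$EF(z)=\int_\Omega\big((G(y)-G(z))\cdot G^\dagger(y)\big)\,\big(\cK(z,y)\cdot\cL F(y)\big)\,d\mu(y).$$
A derivative in $z$ falls either on $\cK$ or on $G(z)$. In the second case it produces $-\nabla G\cdot UF$. For the other terms we use the first inequality of \eqref{flat}. This gives
$$\frac{|\cL EF|}{|G|}\lesssim\eps\,T\Big(\frac{\cL F}{|G|}\Big)+\frac{\delta|\nabla G|}{|G|}\,|UF|.$$
By Lemma \ref{tent}(b), (c) and \eqref{U}, $\|EF\|_G\le C\eps\|F\|_G$, where $C$ depends only on $\Omega$, $J$ and $I$. Choose $\eps=1/(2C)$. Then $H=\sum_{n\ge0}UE^nF$ converges in $\H^q$ and $\|H\|_{\H^q}\lesssim\|F\|_G$. Finally $F-G\cdot\sum_{j<n}UE^jF=E^nF$ tends to $0$ at each point, by \eqref{growth}.
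\end{proof}

\section{Finite factorization}

Let $\phi\in L^2(X)$ be nonnegative and not zero, and let $p\ge16$. For $\zeta\in X$ and $t\ge0$ we define
$$W(\zeta,t):=\sup_{\rho\ge t,\ \rho>0}\Big(\frac1{V(\zeta,\rho)}\int_{B(\zeta,\rho)}\phi\,d\sigma\Big)^{2/p},\qquad W(z):=W(\pi z,\delta(z)).$$
The function $W(\zeta,t)$ does not increase with $t$, and $W(\zeta,1)$ is a positive constant. By \eqref{doubling}, for $\tau>0$,
\begin{equation}\label{W1}
W(\xi,\tau)\le\Big(C\,\frac{t+\tau+d(\zeta,\xi)}{\tau}\Big)^{4/p}W(\zeta,t).
\end{equation}
On a cube $R$, the averages of radius less than $t_R$ only involve $\phi\chi_{B(\zeta_R,Ct_R)}$. By the weak type inequality for $\cM$, the part of $R$ where $W(\cdot,0)>\lambda^{2/p}W(\cdot,t_R)$ has measure $\lesssim\sigma(R)/\lambda$ for $\lambda>1$. So
\begin{equation}\label{W2}
\int_R\log\frac{W(\zeta,0)}{W(\zeta,t_R)}\,d\sigma(\zeta)\le\frac Cp\,\sigma(R).
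\end{equation}
The constants in \eqref{W1} and \eqref{W2} depend only on $\Omega$.

\begin{thm}\label{divisor}
There is an integer $J$, depending only on $\Omega$, with the following property. For each $\eps>0$ there is $p_0$ such that, for all $p\ge p_0$ and all $\phi$ as above, there exists an $\eps$-flat map $G$ with values in $\C^J$ and
$$|G|\ge W/4\ \text{ in }\Omega,\qquad \|G\|_{\H^p}\le C_p\|\phi\|_2^{2/p}.$$
\end{thm}

The proof takes the next three subsections. Until the final estimate of $\|G\|_{\H^p}$, all constants depend only on $\Omega$.

\subsection{Construction of the map}
We choose the parameters in the following order. First comes a large number $A$, depending only on $\Omega$. Next we choose $J$ so that, for each $Q$, at most $J-1$ cubes $Q'$ of the same generation satisfy $d(\zeta_Q,\zeta_{Q'})\le At_Q$. Then we take $\alpha>0$ small in terms of $\Omega$ and $\eps$, and an integer $L$ such that
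$$\eta:=\kappa^{\gamma L}\le\alpha^2.$$
Put $s_j=\kappa^{jL}$, $W_j(\zeta)=W(\zeta,s_j)$, and $w_Q=W_j(\zeta_Q)$ for $Q\in\cD_{jL}$. Last, by \eqref{W1}, we can take $p_0\ge\max(16,\alpha^{-2})$ so large that, for $p\ge p_0$ and $j\ge1$,
\begin{equation}\label{slow}
2\log\frac{W_j(\zeta)}{W_{j-1}(\xi)}\le\eta\alpha^2\qquad\text{if $\zeta,\xi$ lie in the same cube of }\cD_{jL}.
\end{equation}

Let $G_0$ be a constant vector of length $W_0$. Suppose that $G_{j-1}$ is defined, and put
$$\ell_{j-1}:=\log\big(|G_{j-1}|^2/W_{j-1}^2\big)\quad\text{on }X.$$
We select the cubes on which $|G_{j-1}|$ is in danger of falling below the weight:
$$\cS_j:=\{Q\in\cD_{jL}:\ \ell_{j-1}(\zeta_Q)\le\alpha^2/2\}.$$
For the cubes $Q\in\cS_j$, taken one after the other, we choose a unit vector $v_Q\in\C^J$. It is orthogonal to $G_{j-1}(\zeta_Q)$, and to the vectors $v_{Q'}$ already chosen for $Q'\in\cS_j$ with $d(\zeta_Q,\zeta_{Q'})\le As_j$. The choice of $J$ makes this possible. We set
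$$G_j:=G_{j-1}+\Delta_j,\qquad \Delta_j:=\alpha\sum_{Q\in\cS_j}w_Q\,\varphi_Q\,v_Q,\qquad \Sigma_j:=\sum_{Q\in\cS_j}\omega_Q^3.$$
By \eqref{sums}, $\Sigma_j\lesssim1$.

Let $\beta_j=\sum_{Q\in\cS_j}w_Q\omega_Q^6$. Lemma \ref{peak} gives
\begin{align}
|\Delta_j|+s_j|\nabla\Delta_j|&\lesssim\alpha\beta_j,\label{D1}\\
|\Delta_j(z)-\Delta_j(y)|&\lesssim\alpha\min\big(1,D(z,y)/s_j\big)^\gamma\big(\beta_j(z)+\beta_j(y)\big).\label{D2}
\end{align}
For $Q\in\cD_{jL}$ and $0\le t\le\max(s_j,\delta(z))$, \eqref{W1} gives $w_Q\lesssim\omega_Q(z)^{-1}W(\pi z,t)$. Also $\omega_Q(z)\le\min(1,s_j/\delta(z))$. Therefore
\begin{equation}\label{beta}
\beta_j\lesssim W_j\Sigma_j\ \text{ on }X,\qquad \beta_j\lesssim W\min(1,s_j/\delta)^2\,\Sigma_j\ \text{ in }\Omega.
\end{equation}
In particular $G_j$ converges locally uniformly in $\Omega$ to a holomorphic map $G$.

Now let $Q\in\cD_{jL}$ and $\zeta\in X$. For $i<j$ we have $\beta_i(\zeta)+\beta_i(\zeta_Q)\lesssim\omega_Q(\zeta)^{-1}W_j(\zeta)$, since $W_i\le W_j$. Moreover $\sum_{i<j}(d(\zeta,\zeta_Q)/s_i)^\gamma\lesssim\eta\,\omega_Q(\zeta)^{-1}$. Summing \eqref{D2}, we find that $G_{j-1}$ is almost constant at the scale $s_j$:
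\begin{equation}\label{const}
|G_{j-1}(\zeta)-G_{j-1}(\zeta_Q)|\lesssim\alpha\eta\,\omega_Q(\zeta)^{-2}\,W_j(\zeta).
\end{equation}

\subsection{Estimates on the boundary}

\begin{lem}\label{boundary}
For all $j\ge0$ we have $|G_j|\ge W_j$ on $X$. Moreover, for every cube $R$,
\begin{equation}\label{packing}
\int_R\ \sum_{j\ge1,\ s_j\le t_R}\Sigma_j\,d\sigma\lesssim\sigma(R).
\end{equation}
\end{lem}

\begin{proof}
We have $\ell_0=0$. Assume that $\ell_{j-1}\ge0$, and let $X_j$ be the union of the cubes of $\cS_j$. By \eqref{const} and \eqref{slow}, the oscillation of $\ell_{j-1}$ on a cube of $\cD_{jL}$ is at most $C\alpha\eta\le\alpha^2/4$. So
\begin{equation}\label{dichotomy}
\ell_{j-1}\le\tfrac34\alpha^2\ \text{ on }X_j,\qquad \ell_{j-1}\ge\tfrac14\alpha^2\ \text{ on }X\setminus X_j.
\end{equation}

We expand $|G_{j-1}+\Delta_j|^2$. As $v_Q$ is orthogonal to $G_{j-1}(\zeta_Q)$, \eqref{const} gives on $X$
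$$|\langle G_{j-1},\Delta_j\rangle|\lesssim\alpha^2\eta\,W_j\sum_{Q\in\cS_j}w_Q\,\omega_Q^4\lesssim\alpha^2\eta\,W_j^2\,\Sigma_j\lesssim\alpha^2\eta\,|G_{j-1}|^2\,\Sigma_j.$$
Let $\zeta\in Q\in\cS_j$. Apart from $Q$ itself, only cubes with $d(\zeta_Q,\zeta_{Q'})>As_j$ contribute to $\langle\Delta_j(\zeta),v_Q\rangle$. By \eqref{sums} their contribution is at most $C\alpha w_Q/A$. We fix $A$ so that $C/A\le1/4$. Since $|\varphi_Q(\zeta)|\ge1/2$, we get from \eqref{dichotomy} and \eqref{slow}
$$|\Delta_j(\zeta)|\ge\alpha w_Q/4\ge\alpha|G_{j-1}(\zeta)|/8.$$
Thus $|G_j|^2/|G_{j-1}|^2\ge1+\frac{\alpha^2}{64}\chi_{X_j}-C\alpha^2\eta\Sigma_j$. Taking logarithms,
\begin{equation}\label{step}
\ell_j\ge\ell_{j-1}+\frac{\alpha^2}{100}\chi_{X_j}-C\alpha^2\eta\,\Sigma_j-2\log\frac{W_j}{W_{j-1}}.
\end{equation}
The last two terms are $O(\alpha^2\eta)$. So \eqref{dichotomy} implies $\ell_j\ge0$ when $\alpha$ is small. This proves the first assertion.

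To count the selected cubes we truncate $\ell_j$. On $X_j$ we have $\ell_{j-1}+\alpha^2/100\le\alpha^2$. Hence \eqref{step} remains true when $\ell_j$ and $\ell_{j-1}$ are replaced by $\min(\ell_j,\alpha^2)$ and $\min(\ell_{j-1},\alpha^2)$. These functions take their values in $[0,\alpha^2]$.

Fix $n$. For a cube $R$, let $\sum'$ denote the sum over $1\le j\le n$ with $s_j\le t_R$, and put
$$\Gamma_n:=\sup_R\frac1{\sigma(R)}\,{\sum}'\sigma(X_j\cap R)\le n.$$
The selected cubes whose center is within distance $t_R$ of $R$ lie in a bounded number of cubes of the generation of $R$. For them we use the third inequality in \eqref{sums}. For the other cubes we use the second one, with $\rho=t_R$. This gives
\begin{equation}\label{tails}
\int_R{\sum}'\Sigma_j\,d\sigma\lesssim(\Gamma_n+1)\,\sigma(R).
\end{equation}
Now sum the truncated form of \eqref{step} over the same indices and integrate over $R$. The logarithms telescope. By \eqref{W2}, \eqref{slow} and $p\ge\alpha^{-2}$, they contribute at most $C\alpha^2\sigma(R)$. After dividing by $\alpha^2\sigma(R)$ we obtain
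$$\Gamma_n\le C+C\eta(\Gamma_n+1).$$
As $\eta$ is small, $\Gamma_n\lesssim1$. Letting $n\to\infty$ in \eqref{tails} gives \eqref{packing}.
\end{proof}

\subsection{Estimates inside the domain}
We now finish the proof of Theorem \ref{divisor}. Let $z\in\Omega$, $\zeta=\pi z$, and let $j\ge0$ be such that $s_{j+1}<\delta(z)\le s_j$. By \eqref{D1}, \eqref{D2} and \eqref{beta},
\begin{align*}
|G(z)-G_j(\zeta)|&\le\sum_{i\le j}|\Delta_i(z)-\Delta_i(\zeta)|+\sum_{i>j}|\Delta_i(z)|\\
&\lesssim\alpha W(z)\Big(\sum_{i\le j}\Big(\frac{\delta(z)}{s_i}\Big)^\gamma+\sum_{i>j}\Big(\frac{s_i}{\delta(z)}\Big)^2\Big)\lesssim\alpha W(z).
\end{align*}
By Lemma \ref{boundary} and \eqref{slow}, $|G_j(\zeta)|\ge W_j(\zeta)\ge W(z)/2$. So $|G|\ge W/4$. We also see that $|G(z_0)|\le2W_0$.

Next let $z,y\in\Omega$ and $D=D(z,y)$. Summing \eqref{D2} over all $j$ gives
$$|G(z)-G(y)|\lesssim\alpha\Big(W(z)\log\frac{eD}{\delta(z)}+W(y)\log\frac{eD}{\delta(y)}\Big).$$
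Since $p\ge16$, \eqref{W1} gives $W(y)\lesssim(D/\delta(y))^{1/4}W(z)$. So the first inequality of \eqref{flat} holds with constant $C\alpha$.

For the second one, \eqref{D1} and \eqref{beta} give
\begin{equation}\label{grad}
\delta|\nabla G|\lesssim\alpha Wu,\qquad u:=\sum_{j\ge1}\min(\delta/s_j,\,s_j/\delta)\,\Sigma_j.
\end{equation}
The function $u$ is bounded, so $u_Q^2\lesssim u_Q$. If $z\in\widehat Q$ and $\zeta\in Q$, then $d(\zeta,\xi)\lesssim D(z,\xi)$ for all $\xi\in X$, so that $\Sigma_j(z)\lesssim\Sigma_j(\zeta)$. For a cube $R$ it follows that
\begin{align*}
\sum_{Q\subset R}u_Q^2\,\sigma(Q)&\lesssim\sum_{j\ge1}\ \sum_{n:\,\kappa^n\le t_R}\min\Big(\frac{\kappa^n}{s_j},\frac{s_j}{\kappa^n}\Big)\int_R\Sigma_j\,d\sigma\\
&\lesssim\sum_{s_j\le t_R}\int_R\Sigma_j\,d\sigma+\sum_{s_j>t_R}\frac{t_R}{s_j}\,\sigma(R)\lesssim\sigma(R),
\end{align*}
by \eqref{packing}. Thus $\|u\|_\cC\lesssim1$, and $G$ is $C\alpha$-flat. We choose $\alpha$ so that $C\alpha\le\eps$.

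Finally, \eqref{flat} gives $\delta|G|\lesssim\delta^{1/2}W_0$, and \eqref{W1} gives $W_0\le\cN W\lesssim(\cM\phi)^{2/p}$. By Proposition \ref{area}, \eqref{grad} and Lemma \ref{tent}(b),
$$\|G\|_{\H^p}\le C_p\|\cN W\|_p\le C_p\|\phi\|_2^{2/p}.$$
This proves Theorem \ref{divisor}. \qed

\subsection{Proof of Theorem \ref{main1}}
Let $I\subset(0,\infty)$ be compact. Take $J$ from Theorem \ref{divisor}, then $\eps$ from Proposition \ref{division}, then $p_0$ from Theorem \ref{divisor}. We first prove the theorem for $q\in I$ and $p\ge p_0$, with $N=J$.

Let $f\in\H^r$ be nonzero. Put $a=\cA(\cL f)$, which is positive, and let $G$ be the map associated with $\phi=a^{r/2}$. Then $\|G\|_{\H^p}\lesssim\|a\|_r^{r/p}$. Let $E_Q$ be the part of $Q$ where $\phi$ is at most twice its mean on $Q$. Then $\sigma(E_Q)\ge\sigma(Q)/2$, and
$$|G(z)|\ge W(z)/4\gtrsim a(\zeta)^{r/p}\qquad\text{for }z\in\widehat Q,\ \zeta\in E_Q.$$
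By Lemma \ref{tent}(a),
$$\|f\|_G\lesssim\|a^{1-r/p}\|_q=\|a\|_r^{r/q}.$$
Proposition \ref{division} gives $f=G\cdot H$ with $\|G\|_{\H^p}\|H\|_{\H^q}\lesssim\|a\|_r\sim\|f\|_{\H^r}$.

Now let $p$ and $q$ be arbitrary. Take $I=[r,q]$ and an integer $k$ with $kp\ge p_0$. Define $r_i\in I$ by $1/r_i=1/r-i/(kp)$, so that $r_0=r$ and $r_k=q$. By the first part, each function of $\H^{r_{i-1}}$ is a sum of $J$ products of a function of $\H^{kp}$ and a function of $\H^{r_i}$. After $k$ steps, $f$ is a sum of $J^k$ terms $g_1\cdots g_k\,h$ with
$$\|g_1\|_{\H^{kp}}\cdots\|g_k\|_{\H^{kp}}\|h\|_{\H^q}\lesssim\|f\|_{\H^r}.$$
H\"older's inequality bounds $g_1\cdots g_k$ in $\H^p$. \qed

\section{Weak factorization of $\H^{\log}$ and Hankel operators}

With Proposition \ref{support} at hand, the remaining theorems follow the scheme of \cite{CRW,BG,BFGK}. We begin with a decomposition into localized holomorphic pieces.

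Let $f\in\H^{\log}$, $a=\cA(\cL f)$ and $O_k=\{a>2^k\}$. Put $\cR_0=\{X\}$. For $k\ge1$, let $\cR_k$ be the family of maximal cubes $R$ such that $\sigma(R\cap O_{k-1})>\sigma(R)/2$. Then
\begin{equation}\label{levels}
\sum_{R\in\cR_k}\sigma(R)\le2\sigma(O_{k-1}),\qquad k\ge1.
\end{equation}

\begin{lem}\label{pieces}
We have $f=\sum_{k\ge0}\sum_{R\in\cR_k}f_{k,R}$, locally uniformly, with $f_{k,R}\in\H^2$ and
\begin{equation}\label{molecule}
\int_X|f_{k,R}|^2\,\omega_R^{-4}\,d\sigma\lesssim4^k\sigma(R).
\end{equation}
If $f\in\H^2$, the series converges in $\H^2$.
\end{lem}

\begin{proof}
For a cube $Q$, let $k\ge0$ be the least integer with $\sigma(Q\cap O_k)\le\sigma(Q)/2$. Then $Q$ lies in a unique $R\in\cR_k$, and we say that $Q$ belongs to the pair $(k,R)$. For the cubes belonging to $(k,R)$ we have $(\cL f)_Q\le2^k$ and
$$\sum_Q(\cL f)_Q^2\,\sigma(Q)\le2\int_{R\setminus O_k}a^2\,d\sigma\le2\cdot4^k\sigma(R).$$
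Since $\H^{\log}\subset\H^{1/2}$, formula \eqref{formula} applies to $f$ with a fixed large $M\ge4$. Let $f_{k,R}$ be the part of the integral over the cells of these cubes. Lemma \ref{tent}(c) and Proposition \ref{area} give $\|f_{k,R}\|_{\H^2}^2\lesssim4^k\sigma(R)$. If $D(z,\zeta_R)\ge Ct_R$, then \eqref{kernel} gives
$$|f_{k,R}(z)|\lesssim2^k\sum_{Q\subset R}\Big(\frac{t_Q}{D(z,\zeta_R)}\Big)^M\lesssim2^k\omega_R(z)^M.$$
These two bounds and \eqref{sums} prove \eqref{molecule}. The series converges locally uniformly, as does the integral of the absolute value in \eqref{formula}. If $f\in\H^2$, the squared $\H^2$ norm of a remainder is bounded by a constant times the corresponding remainder of the convergent series $\sum_Q(\cL f)_Q^2\sigma(Q)$.
\end{proof}

We write $\Lambda_R$ for $\Lambda_{\zeta_R,t_R}$.

\begin{proof}[Proof of Theorem \ref{main2}]
The first assertion is proved as in \cite{BIJZ,BG}. If $b\in BMOA$, then $b^*$ is exponentially integrable, by the John--Nirenberg inequality and the maximal theorem for Poisson integrals. Since $(bh)^*\le b^*h^*$ and $\theta(xy)\lesssim x+e^y$, we get $bh\in\H^{\log}$ for $h\in\H^1$.

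Conversely, let $\|f\|_{\H^{\log}}=1$, so that $\int\theta(a)\,d\sigma\lesssim1$. Put $b_R=\Lambda_R+C_0$, with $C_0$ so large that $\mathrm{Re}\,b_R\ge1$. By \eqref{doubling}, the functions $\log(t+d(\cdot,\zeta))$, $0<t\le1$, are uniformly bounded in $L^1$ and in $BMO$. Hence $\|b_R\|_{BMO^+}\lesssim1$. By Proposition \ref{support},
$$\log(e/t_R)\le|b_R|+\log(1/\omega_R)+C\lesssim|b_R|\,\omega_R^{-1/2}.$$
So the Cauchy--Schwarz inequality, \eqref{molecule} and \eqref{sums} give
$$\|f_{k,R}/b_R\|_{\H^1}\lesssim\frac1{\log(e/t_R)}\int_X|f_{k,R}|\,\omega_R^{-1/2}\,d\sigma\lesssim\frac{2^k\sigma(R)}{\log(e/t_R)}.$$
For $R\in\cR_k$ and $k\ge1$ we have $t_R^2\lesssim\sigma(R)\lesssim1/\theta(2^{k-1})$. Thus $\log(e/t_R)\gtrsim k+1$ for all $k\ge0$. By \eqref{levels},
$$\sum_{k,R}\|b_R\|_{BMO^+}\|f_{k,R}/b_R\|_{\H^1}\lesssim1+\sum_{k\ge1}\frac{2^k}{k}\,\sigma(O_{k-1})\lesssim1+\int_X\theta(a)\,d\sigma\lesssim1.$$
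\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The equivalence of (2) and (3) is the duality theorem of \cite{KL1}, combined with the Hahn--Banach theorem. For $g$ bounded holomorphic and $h\in\H^2$ we have
$$\int_Xh\,\overline{\mathfrak h_b(g)}\,d\sigma=\int_Xgh\,\bar b\,d\sigma.$$
So (2) implies (1).

Assume (1), and let $f\in\H^2$ with $\|f\|_{\H^1}=1$. The function $g_R=t_R^2e^{2\Lambda_R}$ is holomorphic, and $|g_R|\sim\omega_R^2$ on $\overline\Omega$. By \eqref{sums} and \eqref{molecule},
$$\|g_R\|_{\H^2}\|f_{k,R}/g_R\|_{\H^2}\lesssim2^k\sigma(R).$$
Since $\sum f_{k,R}$ converges to $f$ in $\H^2$, \eqref{levels} gives
$$\Big|\int_Xf\,\bar b\,d\sigma\Big|\lesssim\|\mathfrak h_b\|\sum_{k,R}2^k\sigma(R)\lesssim\|\mathfrak h_b\|\,(1+\|a\|_1)\lesssim\|\mathfrak h_b\|.$$
So $f\mapsto\int f\bar b\,d\sigma$ is bounded on $\H^2$ for the norm of $L^1(X)$. By the Hahn--Banach theorem it is given by some $\psi\in L^\infty(X)$ with $\|\psi\|_\infty\lesssim\|\mathfrak h_b\|$. Then $b=P_S\psi$.
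\end{proof}

\begin{remark}
The domain enters the proofs of Theorems \ref{main1} and \ref{main2} only through (F1)--(F5). The exponent $2$ in \eqref{doubling} can be replaced by any other, at the cost of larger powers of $\omega_Q$. So the same proofs apply to every smooth pseudoconvex domain in $\C^n$ for which these facts hold. They give no information on domains of infinite type.
\end{remark}

\end{document}
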